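\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\toP}{\overset{\Pb}{\to}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of the functional limit theorem for random walks perturbed by positive alpha-stable jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Markov chain whose steps from $(0,\infty)$ are centered with finite variance, and whose steps from $(-\infty,0]$ are positive with a regularly varying tail of index $-\alpha$, $\alpha\in(0,1)$. Iksanov, Pilipenko and Povar showed that, under Donsker's scaling, the chain converges in the $J_1$-topology to a Brownian motion which leaves $0$ by jumps. We give a short proof of their theorem. It rests on one observation: the sum of the heavy-tailed steps made so far is monotone and is asymptotically confined to the closed range of a stable subordinator, so it cannot cross a gap of that range in several stages. No continuity theorem for inverses or for compositions of discontinuous functions is needed. Two related chains are treated by the same method.
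\end{abstract}

\section{Introduction and main result}

A stock of goods that is not allowed to become negative is classically modeled by the Lindley recursion $X(n+1)=(X(n)+\xi_{n+1})^+$. Its solution is a continuous functional of a random walk, so Donsker's theorem immediately gives a reflected Brownian motion as the scaling limit. Suppose instead that an exhausted stock is replenished by batches whose sizes have infinite mean. Then the limit has jumps, and the known proofs of convergence are considerably longer. The aim of this note is to show that this case also follows quickly from the invariance principles for the underlying random walks.

Let $(\xi_k)_{k\in\N}$ be independent copies of a real-valued random variable $\xi$, and $(\eta_k)_{k\in\N}$ independent copies of a positive random variable $\eta$. The two sequences and the initial values below are independent. For $v>0$ and $n\in\N_0:=\N\cup\{0\}$, put
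\[
\tilde S_v(n+1)=\begin{cases}\tilde S_v(n)+\xi_{n+1},&\tilde S_v(n)>0,\\ \tilde S_v(n)+\eta_{n+1},&\tilde S_v(n)\le 0.\end{cases}
\]
This is an oscillating random walk in the sense of Kemperman \cite{Kem}. We also consider two variants, the second of which lives on $[0,\infty)$:
\[
\hat S_v(n+1)=\begin{cases}\hat S_v(n)+\xi_{n+1},&\hat S_v(n)>0,\\ \eta_{n+1},&\hat S_v(n)\le 0,\end{cases}
\qquad
\grave S_v(n+1)=\begin{cases}(\grave S_v(n)+\xi_{n+1})^+,&\grave S_v(n)>0,\\ \eta_{n+1},&\grave S_v(n)=0.\end{cases}
\]

We write $D$ for the space of c\`adl\`ag functions on $[0,\infty)$ with the $J_1$-topology, and $\Rightarrow$ for weak convergence in $D$ or in the product space $D^2$. By convention, $f(0-):=f(0)$ for $f\in D$. Let $W$ be a standard Brownian motion and $M(t):=-\min_{s\le t}W(s)$. Let $U_\alpha$ be a subordinator, independent of $W$, with $\E e^{-zU_\alpha(t)}=\exp(-\Gamma(1-\alpha)tz^\alpha)$, and put $U_\alpha^\leftarrow(t):=\inf\{s\ge0:U_\alpha(s)>t\}$.

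The following is the main result of Iksanov, Pilipenko and Povar \cite{IPP}.

\begin{theorem}\label{thm:main}
Let $\E\xi=0$, $\sigma^2:={\rm Var}\,\xi\in(0,\infty)$ and
\begin{equation}\label{eq:reg}
\Pb\{\eta>z\}\sim z^{-\alpha}\ell(z),\quad z\to\infty,
\end{equation}
where $\alpha\in(0,1)$ and $\ell$ is slowly varying. If $\tilde S_v(0)/(\sigma v^{1/2})\toP x\ge0$ as $v\to\infty$, then
\[
\Big(\frac{\tilde S_v(\fl{vt})}{\sigma v^{1/2}}\Big)_{t\ge0}~\Rightarrow~(W_\alpha(x,t))_{t\ge0},\quad v\to\infty,
\]
where
\[
W_\alpha(x,t):=x+W(t)+U_\alpha\circ U_\alpha^\leftarrow\big((M(t)-x)^+\big),\quad t\ge0.
\]
\end{theorem}

In the arXiv version of \cite{IPP} the initial value is divided by $v^{1/2}$. As one sees by setting $t=0$, the divisor has to be $\sigma v^{1/2}$ for the limit to start at $x$. We also reprove the companion result of that paper.

\begin{theorem}\label{thm:two}
Theorem \ref{thm:main} remains true with $\hat S_v$ or $\grave S_v$ in place of $\tilde S_v$.
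\end{theorem}

The construction of the limit process from a Brownian motion and a subordinator goes back to It\^o and McKean \cite{IM}. Pilipenko \cite{Pil12} recast it as a generalized Skorokhod problem, which was used in \cite{PP} to treat integer-valued steps with $\xi\ge-1$. The general case was settled in \cite{IPP}. That proof reduces to $x=0$ by the strong Markov property of the limit and finds an explicit formula for a time-changed chain. It then applies a continuity theorem for inverses from \cite{SH}, a lemma on compositions, and a further lemma which removes the time change.

The work closest to ours is that of Pilipenko and Sarantsev \cite{PS}. They prove a deterministic convergence theorem for paths that switch between two regimes. It allows for delays at the boundary and applies to perturbed random walks. The subject is also treated in the monograph \cite{IMPS} and the survey \cite{Pil26}, and approximations of general Feller Brownian motions by simple random walks are constructed in \cite{LW}. As we recall it, the proof in \cite{PS} bounds the time spent in the boundary regime on both sides, finds its limit by inversion, and then passes to the limit in a composition. We did not have that proof or the text of \cite{IMPS} at hand for a line-by-line comparison.

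Our argument dispenses with the inversion and the composition, and it never identifies the limit of the number of $\eta$-steps. Let $R$ be the closed range of $U_\alpha$ and $m:=M-x$. Every limit point of the scaled \emph{sum} of the $\eta$-steps made by a time close to $t$ belongs to $R$ and lies between $m(t)$ and the next point of $R$. This leaves at most two candidates. For monotone functions, that is enough for $J_1$-convergence. All starting points are handled at once, and the Markov property of the limit is not used.

Several ingredients are borrowed. Representation \eqref{eq:Phi} is taken from \cite{IPP,PS}, and condition (C) below has counterparts in both papers. Inequalities \eqref{eq:up} and \eqref{eq:low} are discrete versions of the two-sided bounds just mentioned. Describing $U_\alpha\circ U_\alpha^\leftarrow$ through the gaps of $R$ is classical, and ranges have been used in limit theorems before, for instance in \cite{SH,BT}. The criterion of Ethier and Kurtz quoted in the Appendix is also used in \cite{IPP}, and our passage from $\grave S_v$ to $\hat S_v$ follows that paper.

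In Section \ref{sec:proofs} both theorems are deduced from the deterministic Proposition \ref{prop:det}, which is proved in Section \ref{sec:det}. The Appendix records a convergence criterion for monotone functions. Section \ref{sec:two} is not needed for Theorem \ref{thm:main}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:two}}\label{sec:proofs}

\subsection{Preliminary discussion}

Let $S_\xi(n):=\xi_1+\dots+\xi_n$ and $S_\eta(n):=\eta_1+\dots+\eta_n$, with $S_\xi(0)=S_\eta(0)=0$. Put
\[
w_v(n):=\tilde S_v(0)+S_\xi(n),\qquad c(v):=1/\Pb\{\eta>\sigma v^{1/2}\}.
\]
By \eqref{eq:reg}, $c$ is regularly varying of index $\alpha/2$, so $c(v)/v\to0$. Donsker's theorem and the functional limit theorem for the stable domain of attraction (Sections 4.3 and 4.5 in \cite{Whitt}), together with independence, give
\begin{equation}\label{eq:joint}
\Big(\frac{w_v(\fl{v\,\cdot})}{\sigma v^{1/2}},\ \frac{S_\eta(\fl{c(v)\,\cdot})}{\sigma v^{1/2}}\Big)~\Rightarrow~(x+W,\ U_\alpha),\quad v\to\infty.
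\end{equation}

Let $u\in D$ be strictly increasing and unbounded with $u(0)=0$, as almost every path of $U_\alpha$ is. Denote by $R$ the closure of its range and put
\[
d(a):=\inf\{u(s):s\ge0,\ u(s)>a\},\quad a\in\R.
\]
The function $d$ is nondecreasing and right-continuous, vanishes on $(-\infty,0]$, and satisfies $d(a)\ge a$. The open interval $(a,d(a))$ contains no value of $u$, whence
\begin{equation}\label{eq:gap}
R\cap(a,d(a))=\varnothing,\quad a\in\R.
\end{equation}
Right-continuity of $u$ gives $d(a)=u\circ u^\leftarrow(a^+)$. Thus, for $u=U_\alpha$,
\begin{equation}\label{eq:limit}
W_\alpha(x,t)=x+W(t)+d(M(t)-x).
\end{equation}

\subsection{Passage to a deterministic problem}

Given real sequences $w$ and $u$ indexed by $\N_0$, define $y=\Phi(w,u)$ recursively by
\begin{equation}\label{eq:Phi}
y(n)=w(n-b(n))+u(b(n)),\qquad b(n):=\#\{0\le k<n:y(k)\le0\}.
\end{equation}
The map $\Phi$ is measurable, and $\Phi(aw,au)=a\Phi(w,u)$ for $a>0$.

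The sequence $y=\Phi(w_v,S_\eta)$ has the same distribution as $\tilde S_v$. Indeed, $y(0)=\tilde S_v(0)$. The event $\{b(n)=i\}$, and the values $y(0),\dots,y(n)$ on this event, are determined by $\tilde S_v(0)$, $\xi_1,\dots,\xi_{n-i}$ and $\eta_1,\dots,\eta_i$. The next increment is $\xi_{n-i+1}$ if $y(n)>0$ and $\eta_{i+1}$ otherwise, and both of these are independent of the variables just listed.

\begin{proposition}\label{prop:det}
For $j\in\N$, let $w_j$ and $u_j$ be real sequences, with $u_j$ nondecreasing and $u_j(0)=0$, and let $y_j:=\Phi(w_j,u_j)$. Let $v_j,c_j>0$ satisfy $v_j\to\infty$ and $c_j/v_j\to0$. Assume that
\begin{itemize}
\item[\rm(A)] $w_j(\fl{v_j\,\cdot})\to w$ locally uniformly, where $w$ is continuous and $w(0)\ge0$;
\item[\rm(B)] $u_j(\fl{c_j\,\cdot})\to u$ in $D$, where $u$ is strictly increasing and unbounded and $u(0)=0$;
\item[\rm(C)] with $m(t):=-\min_{s\le t}w(s)$, the function $d$ associated with $u$ is continuous at $m(q)$ for every rational $q>0$.
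\end{itemize}
Then $y_j(\fl{v_j\,\cdot})\to w+d\circ m$ in $D$.
\end{proposition}

The proof is given in Section \ref{sec:det}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:one}

Take any $v_j\to\infty$ and put $c_j:=c(v_j)$. By Skorokhod's representation theorem, we may replace the pairs in \eqref{eq:joint}, along $(v_j)$, with copies that converge almost surely. These copies are step functions. They define sequences $(w_j,u_j)$ distributed as $(w_{v_j},S_\eta)/(\sigma v_j^{1/2})$, so that $\Phi(w_j,u_j)$ is distributed as $\tilde S_{v_j}/(\sigma v_j^{1/2})$.

Conditions (A) and (B) hold a.s.\ with $w=x+W$ and $u=U_\alpha$, because $J_1$-convergence to a continuous function is locally uniform. For each $q>0$, the variable $m(q)=M(q)-x$ is independent of $U_\alpha$ and has no atoms, since $M(q)$ is distributed as $|W(q)|$. The monotone function $d$ depends only on $U_\alpha$ and has at most countably many discontinuities. Hence (C) holds a.s.\ as well. Proposition \ref{prop:det} and \eqref{eq:limit} complete the proof.\qed

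\subsection{Proof of Theorem \ref{thm:two}}\label{sec:two}

We begin with $\grave S_v$. As above, its distribution is unchanged if each step uses the first unused $\xi_k$ or $\eta_k$. Every $\xi_k$ is eventually used, because an $\eta$-step ends in $(0,\infty)$. Let $p_k>0$ be the position at which $\xi_k$ is applied. Put
\[
\gamma_k:=(-p_k-\xi_k)^+,\qquad G_v(k):=\gamma_1+\dots+\gamma_k.
\]
The step actually made is $\xi_k+\gamma_k$, so the chain equals $\Phi(w_v,S_\eta)$, where now $w_v:=\grave S_v(0)+S_\xi+G_v$. Section \ref{sec:one} used no property of $w_v$ other than \eqref{eq:joint}. Since $G_v$ is nondecreasing, it therefore suffices to show that, for each $T>0$,
\begin{equation}\label{eq:G}
v^{-1/2}G_v(\fl{vT})\toP0,\quad v\to\infty.
\end{equation}

Put $L(k):=-\min_{0\le i\le k}S_\xi(i)$ and $P_k:=p_k-S_\xi(k-1)$. Thus $P_k$ is the sum of $\grave S_v(0)\ge0$, $G_v(k-1)$ and the $\eta$-steps made before $\xi_k$ is used. For $1\le i\le k$ we have $P_k\ge P_i>-S_\xi(i-1)$. Hence $P_k>L(k-1)$ and
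\[
\gamma_k=(-S_\xi(k)-P_k)^+\le L(k)-L(k-1).
\]
Suppose that exactly $N\ge1$ of $\gamma_1,\dots,\gamma_k$ are positive, and that $\gamma_i$ is the last of these. Each of the earlier ones was followed by an $\eta$-step, so $S_\eta(N-1)\le P_i<-S_\xi(i)\le L(k)$. This means that $N\le\nu(L(k))$, where $\nu(z):=\inf\{n:S_\eta(n)>z\}$. Consequently, for all $A>0$ and all $v$,
\begin{equation}\label{eq:Gbound}
G_v(k)\le A\,\nu(L(k))+\sum_{i=1}^k\big(L(i)-L(i-1)-A\big)^+.
\end{equation}

Since $\E\eta=\infty$, the strong law of large numbers gives $\nu(z)/z\to0$ a.s. The nonzero increments of $L$ are the strict descending ladder heights of $S_\xi$. For a centered walk with finite positive variance, these form an infinite sequence of independent copies of a variable $\chi$ with $0<\E\chi<\infty$ (Theorem 1 in Section XVIII.5 of \cite{Feller}). By the strong law again, the right-hand side of \eqref{eq:Gbound} divided by $L(k)$ converges a.s.\ to $\E(\chi-A)^+/\E\chi$ as $k\to\infty$. This limit tends to $0$ as $A\to\infty$, and $v^{-1/2}L(\fl{vT})$ converges in distribution. Relation \eqref{eq:G} follows.

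Finally, the positive part $\hat S_v^+$ obeys the recursion defining $\grave S_v$, and
\[
0\le\hat S_v^+(n)-\hat S_v(n)\le\max\{(-\hat S_v(0))^+,|\xi_1|,\dots,|\xi_n|\}.
\]
For $n=\fl{vT}$, the right-hand side divided by $v^{1/2}$ tends to $0$ in probability, because $x\ge0$ and $\E\xi^2<\infty$. Hence the scaled $\hat S_v$ has the same limit as the scaled $\hat S_v^+$.\qed

\section{Proof of Proposition \ref{prop:det}}\label{sec:det}

Let $b_j$ be the counter in \eqref{eq:Phi} that corresponds to $y_j$. Put
\[
K_j(t):=u_j\big(b_j(\fl{v_jt})\big),\qquad K(t):=d(m(t)),\quad t\ge0.
\]
These functions are nondecreasing and belong to $D$. For $i,n\in\N_0$,
\begin{align}
i<b_j(n)\quad&\Longrightarrow\quad u_j(i)\le-\min_{k\le n}w_j(k),\label{eq:up}\\
i<n-b_j(n)\quad&\Longrightarrow\quad u_j(b_j(n))>-w_j(i).\label{eq:low}
\end{align}
In the first case, $b_j(k)$ steps from $i$ to $i+1$ at some time $k<n$, and then $w_j(k-i)+u_j(i)=y_j(k)\le0$. In the second case, $k-b_j(k)$ steps from $i$ to $i+1$ at some time $k<n$, and then $0<y_j(k)=w_j(i)+u_j(b_j(k))\le w_j(i)+u_j(b_j(n))$.

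\subsection{Limit points of the boundary term}

\begin{lemma}\label{lem:points}
Let $t_j\to t$ in $[0,\infty)$ and $n_j:=\fl{v_jt_j}$. Then $b_j(n_j)/v_j\to0$, the sequence $(K_j(t_j))$ is bounded, and each of its limit points equals $K(t-)$ or $K(t)$.
\end{lemma}

\begin{proof}
By (B) and the definition of $J_1$-convergence, there are increasing homeomorphisms $\lambda_j$ of $[0,\infty)$ such that, locally uniformly in $s$,
\begin{equation}\label{eq:lambda}
\lambda_j(s)\to s\quad\text{and}\quad u_j(\fl{c_j\lambda_j(s)})\to u(s).
\end{equation}
Take any $s$ with $u(s)>m(t)$. By (A), $-\min_{k\le n_j}w_j(k)\to m(t)$. Therefore the conclusion of \eqref{eq:up} fails for $i=\fl{c_j\lambda_j(s)}$, $n=n_j$ and large $j$, so that
\begin{equation}\label{eq:b}
b_j(n_j)\le\fl{c_j\lambda_j(s)}\quad\text{for large }j.
\end{equation}
Thus $b_j(n_j)/v_j\to0$, and the nonnegative sequence $(K_j(t_j))$ is bounded. Let $\kappa$ be one of its limit points. It has three properties.

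\smallskip
\noindent(I) $\kappa\le d(m(t))$. By \eqref{eq:lambda} and \eqref{eq:b}, $\kappa\le u(s)$. Now take the infimum over all $s$ with $u(s)>m(t)$.

\smallskip
\noindent(II) $\kappa\in R$. By \eqref{eq:b}, $b_j(n_j)=c_j\lambda_j(s_j)$ for some $s_j\in[0,s]$ when $j$ is large. Then $K_j(t_j)-u(s_j)\to0$ by \eqref{eq:lambda}.

\smallskip
\noindent(III) $\kappa\ge m(t)$. If $0\le r<t$, then $\fl{v_jr}<n_j-b_j(n_j)$ for large $j$, and \eqref{eq:low} gives $\kappa\ge-w(r)$. For $t>0$, take the supremum over $r$ and use continuity of $w$. For $t=0$, note that $\kappa\ge0\ge m(0)$.

\smallskip
In view of \eqref{eq:gap}, either $\kappa=d(m(t))=K(t)$, or $\kappa=m(t)<d(m(t))$. Consider the second case. Since $\kappa\in R$, \eqref{eq:gap} gives $a\le d(a)\le\kappa$ for all $a<\kappa$. Hence $d(\kappa-)=\kappa<d(\kappa)$, that is, $d$ jumps at $\kappa=m(t)$. But $d$ is continuous at $m(0)\le0$ and, by (C), at $m(q)$ for every rational $q>0$. It follows that $t>0$ and that $m(q)<\kappa$ for all rational $q\in(0,t)$. Letting $q\uparrow t$, we obtain $K(t-)=d(\kappa-)=\kappa$.
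\end{proof}

\subsection{Convergence of the scaled $y_j$}

By Lemma \ref{lem:points} and Lemma \ref{lem:mono} of the Appendix, $K_j\to K$ in $D$. Lemma \ref{lem:points} and monotonicity of $b_j$ also show that $b_j(\fl{v_j\,\cdot})/v_j\to0$ locally uniformly. Hence, by (A),
\[
y_j(\fl{v_jt})-K_j(t)=w_j\big(\fl{v_jt}-b_j(\fl{v_jt})\big)\to w(t)
\]
locally uniformly in $t$. Since $w$ is continuous, the time changes that realize $K_j\to K$ also realize $y_j(\fl{v_j\,\cdot})\to w+K$ in $D$. This proves Proposition \ref{prop:det}, and with it Theorems \ref{thm:main} and \ref{thm:two}.\qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lemma}{0}

Proposition 6.5 in Chapter 3 of \cite{EK} states that $f_j\to f$ in $D$ if, and only if, the following hold whenever $t_j\to t$ and $s_j\to t$ in $[0,\infty)$:
\begin{itemize}
\item[(i)] $\min\{|f_j(t_j)-f(t)|,\,|f_j(t_j)-f(t-)|\}\to0$;
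\item[(ii)] if $f_j(t_j)\to f(t)$ and $s_j\ge t_j$ for all $j$, then $f_j(s_j)\to f(t)$;
\item[(iii)] if $f_j(t_j)\to f(t-)$ and $s_j\le t_j$ for all $j$, then $f_j(s_j)\to f(t-)$.
\end{itemize}

\begin{lemma}\label{lem:mono}
Let $f_j,f\in D$ be nondecreasing. If {\rm(i)} holds whenever $t_j\to t$, then $f_j\to f$ in $D$.
\end{lemma}

\begin{proof}
Applying (i) to $(s_j)$ gives $f(t-)\le\liminf f_j(s_j)\le\limsup f_j(s_j)\le f(t)$. Under the hypothesis of (ii), $f_j(s_j)\ge f_j(t_j)\to f(t)$. Under that of (iii), $f_j(s_j)\le f_j(t_j)\to f(t-)$. Both conclusions follow.
\end{proof}

\end{document}
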